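\documentclass[11pt]{article}
\usepackage[top=1in,bottom=1in,left=1.1in,right=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers,sort]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Zs}{\hat{\mathcal{Z}}^{(s)}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Egu}{\overline{\textsf{\textbf{E}}}}
\newcommand{\Epuseq}{\overline{\mathbb{E}}^{*}}
\newcommand{\Lot}{\Delta_0^{\mathrm{fin}}}
\newcommand{\ones}{\mathbf{1}}
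\newcommand{\es}{{\boldsymbol{\varepsilon}}}

\title{Finite-Time Minimax Duality, One Gamble at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Frongillo proved that game-theoretic and measure-theoretic upper expectations coincide over a finite time horizon when the gambles in each round are finitely generated and have full support.
  The proof uses a characterization of e-variables, the theory of analytic sets, and a tower property for nonlinear expectations.
  We give a short proof that needs none of these.
  Within a round, we eliminate the generating gambles one at a time using two-point distributions.
  Across rounds, we let World randomize over finite trees.
  The only theorem we invoke is Fubini's.
  The argument requires no topology on the outcomes and no lower bound on the gambles, and it shows that Gambler has an optimal strategy.
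\end{abstract}

\section{Introduction}
\label{sec:intro}

When Pascal and Fermat solved the problem of points, they worked on a finite tree.
Pascal priced the prize by hedging it backward from the leaves, Fermat averaged it over the paths, and they obtained the same number.
\citet{frongillo} explains their agreement as minimax duality in a game between Gambler, who bets, and World, who chooses the outcomes.
The main result of that article, its Theorem 4.15, extends the agreement to infinite outcome spaces.
If the gambles in each of finitely many rounds are finitely generated and have full support, then under some regularity assumptions,
\begin{equation}
  \label{eq:duality}
  \Egu X = \Epuseq X \qquad \text{for all bounded Borel } X~.
\end{equation}
The left side is the capital Gambler needs to cover $X$ on every path.
The right side is the supremum of $\E_P X$ over the measures $P$ under which no round offers a profitable gamble.

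The proof in \cite{frongillo} is a backward induction that integrates each intermediate price against every consistent measure.
These prices need not be Borel, so the induction runs in the class of upper semi-analytic functions and draws on descriptive set theory.
Each round further requires a duality theorem proved by functional analysis.

In this article we prove~\eqref{eq:duality} by returning to finite trees.
The guiding point is that \emph{an intermediate price only ever needs to be averaged over finitely many outcomes}.
General measures appear once, at the end, where they are compared directly with Gambler's capital.
After recalling the definitions (\S\,\ref{sec:definitions}), we treat a single round (\S\,\ref{sec:one-round}) and then a finite horizon (\S\,\ref{sec:finite-time}).

\subsection{Motivating example}
\label{sec:example}

We revisit the example used in \cite[Example 4.12]{frongillo} to exhibit the measurability problem.
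There are two rounds with outcomes in $[-1,1]$, and in each Gambler may take any gamble $y\mapsto\beta y$ with $\beta\in\reals$.
Fix a Borel set $B\subseteq[0,1]^2$ whose projection $A$ onto the first coordinate is not Borel, and let $X(y_1,y_2) = \ones_B(y_1,|y_2|)$.
After the first round, the price of $X$ is the non-Borel function $\ones_A(y_1)$.

This causes neither player any difficulty.
Let $a=\inf A$.
Gambler can start with $1/(1+a)$, stake all of it in the first round, and then stop, ending with $(1+y_1)/(1+a)\geq X$.
World can pick $(u,v)\in B$, play $y_1=u$ with probability $1/(1+u)$ and $y_1=-1$ otherwise, and then play $y_2=\pm v$ with equal probabilities.
Both rounds are fair, and $X$ has expectation $1/(1+u)$.
As $u$ approaches $a$, World matches Gambler's price using at most four paths.

\subsection{Contributions}
\label{sec:contributions}

Our contribution is a self-contained proof of~\eqref{eq:duality}.
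It replaces the three parts of the key lemma of \cite[Lemma 4.14]{frongillo} as follows.
\begin{enumerate}
\item Per-round duality is derived there from a theorem of \citet{lrr}, which rests on the bipolar theorem and a weak closedness argument.
  We prove it by induction on the number of generators (Proposition~\ref{prop:one-round}), with no separation theorem, minimax theorem, or compactness.
\item Intermediate prices are shown there to be upper semi-analytic.
  We need no regularity of these prices, because Proposition~\ref{prop:one-round} holds for arbitrary functions.
\item The tower property of $\Epuseq$ is obtained there from a theorem of \citet{bartl}.
  We instead join finitely many finite trees for one inequality in~\eqref{eq:duality}, and apply Fubini's theorem for the other.
\end{enumerate}
Several hypotheses of the original theorem go unused, so Theorem~\ref{thm:main} is stated without them.

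\subsection{Relationship to the literature}
\label{sec:related}

\paragraph{Game-theoretic probability}
The theory is developed by \citet{shafervovk}, who prove duality over an infinite horizon for a single measure (their Theorem 9.3) and for finite outcome sets (their Theorem 9.7).
Gamble spaces, our notation, and the statement~\eqref{eq:duality} are taken from \cite{frongillo}.

\paragraph{Finance}
The closest earlier argument is that of \citet[\S\S\,2--3]{beiglbocknutz}.
For martingales in a vector space, they avoid measurability by running dynamic programming over finitely supported laws, and they obtain a hedge from supergradients of concave envelopes.
Step 1 in our proof of Theorem~\ref{thm:main} is their dynamic programming idea, with Proposition~\ref{prop:one-round} in place of supergradients.
They reach general laws through a martingale version of Tchakaloff's theorem, which the direct comparison in our Step 3 lets us bypass.
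Superhedging dualities with universally measurable strategies are proved, using analytic sets, by \citet{bouchardnutz}, by \citet{bayraktarzhou} under portfolio constraints, and by \citet{bfm} pathwise.
The last of these also shows that finitely supported martingale measures suffice.

\paragraph{Game-theoretic statistics}
Proposition~\ref{prop:one-round} is a finite-support counterpart of the descriptions of e-variables by \citet{clerico-single} and \citet[Theorem 3.1]{lrr}, and we do not regard its statement as new.
\citet{clerico-seq} gives a sequential version for e-processes, using separation, upper semi-analytic envelopes, and a Borel selection theorem.
Finitely supported conditional laws appear there too, as a tool for proving that the envelopes are regular.

\paragraph{Online learning and optimization}
Backward induction over per-round minimax theorems is a standard technique in online learning \cite{abernethy}.
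\citet[Lemma 6.1]{ashkezari} carry it out on finite trees, applying Sion's theorem to a compact set of actions.
Our single-round argument is a form of Fourier--Motzkin elimination, which \citet{basu} develop for infinitely many inequalities.
Its basic step, Lemma~\ref{lem:one-gamble}, is the comparison of slopes familiar from the proof of the Hahn--Banach theorem.
Here the elimination is arranged to preserve the absence of arbitrage, which is what keeps the induction short.

\section{Gamble spaces, consistency, and prices}
\label{sec:definitions}

We recall the definitions of \cite[\S\S\,2--4]{frongillo}, specialized to real-valued gambles and finite time.
Inequalities between functions are pointwise.

\subsection{Gambles and consistency}

A \emph{gamble space} $(\Omega,\Z)$ consists of a set $\Omega$ of outcomes and a set $\Z$ of functions $\Omega\to\reals$, called gambles.
It is \emph{finitely generated} if $\Z = \{\sum_{i=1}^k \alpha_i g_i \mid \alpha_i\geq 0\}$ for some $g_1,\ldots,g_k:\Omega\to\reals$, where $k=0$ gives $\Z=\{0\}$.
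We call it \emph{strictly arbitrage-free} if every $Z\in\Z$ with $Z\geq 0$ is identically zero.

\begin{definition}[Consistency, full support]
  Suppose $\Omega$ is a measurable space and the gambles are measurable.
  A probability measure $P$ is \emph{consistent}, written $P\in\Delta_0(\Z)$, if $\E_P Z$ exists in $[-\infty,0]$ for every $Z\in\Z$.%
  \footnote{In \cite{frongillo} this is required of every measurable real-valued function dominated by a gamble. For measurable real-valued gambles the two requirements agree, by monotonicity of the integral.}
  The gambles have \emph{full support} if each $\omega\in\Omega$ has $P(\{\omega\})>0$ for some $P\in\Delta_0(\Z)$.
\end{definition}

By a \emph{lottery} on a set $\Omega$ we mean a finitely supported probability distribution $p$.
The expectation $\E_p f = \sum_\omega p(\omega)f(\omega)$ is then defined for every $f:\Omega\to\reals$, with no $\sigma$-algebra involved.
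We write $\Lot(\Z)$ for the set of consistent lotteries, those with $\E_p Z\leq 0$ for all $Z\in\Z$.

\subsection{Sequential gambles and prices}

Fix a nonempty measurable space $\Y$ and a horizon $T\in\N$, and give each $\Y^t$ the product $\sigma$-algebra.
A \emph{situation} is a sequence $s\in\Y^t$ with $0\leq t<T$.
We write $\es$ for the empty sequence and $s\oplus y$ for $s$ followed by $y$.
A \emph{sequential gamble space} $(\Y,\hat\Z,T)$ assigns a gamble space $(\Y,\Zs)$ to each situation $s$.

A \emph{strategy} $\psi$ is any choice of a gamble $\psi(s)\in\Zs$ in each situation.
As in \cite{frongillo}, it need not depend measurably on $s$.
Its winnings after $t$ rounds are $Z^\psi_t(y_{1..t}) = \sum_{i=1}^t \psi(y_{1..i-1})(y_i)$.

A \emph{kernel} $\kappa$ assigns a probability measure $\kappa(s)$ on $\Y$ to each situation.
It is \emph{measurable} if $s\mapsto\kappa(s)(A)$ is measurable for every measurable $A\subseteq\Y$.
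A probability measure $P$ on $\Y^T$, with coordinates $Y_1,\ldots,Y_T$, is \emph{generated} by the measurable kernel $\kappa$ if $\kappa(Y_{1..t})$ is a conditional law of $Y_{t+1}$ given $Y_{1..t}$ for each $t<T$.
The phrase ``almost every $s\in\Y^t$'' means every $s$ outside some measurable set that is null for the law of $Y_{1..t}$.

\begin{definition}[Sequential consistency, prices]
  A probability measure $P$ on $\Y^T$ is \emph{sequentially consistent}, written $P\in\Delta_0^T(\hat\Z)$, if it is generated by a measurable kernel $\kappa$ with $\kappa(s)\in\Delta_0(\Zs)$ for almost every $s\in\Y^t$ and all $t<T$.
  The \emph{game-theoretic} and \emph{sequentially consistent upper expectations} of $X:\Y^T\to\reals$ are
  \[
    \Egu X := \inf\{c\in\reals \mid X\leq c+Z^\psi_T \text{ for some strategy }\psi\}~,
    \qquad
    \Epuseq X := \sup_{P\in\Delta_0^T(\hat\Z)} \E_P X~.
  \]
\end{definition}

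The one outside result we use is Fubini's theorem for kernels \cite[Chapter 1]{kallenberg}.
Let $\kappa$ generate $P$, and let $H:\Y^{t+1}\to[-\infty,\infty]$ be measurable and bounded on one side.
Then $h(s) := \E_{\kappa(s)} H(s\oplus\,\cdot\,)$ is measurable on $\Y^t$, and
\begin{equation}
  \label{eq:fubini}
  \E_P\, H(Y_{1..t+1}) = \E_P\, h(Y_{1..t})~.
\end{equation}

\section{Minimax theorems}
\label{sec:minimax}

\subsection{Finitely generated gambles}
\label{sec:one-round}

In a single round, we want to show that a function which is unprofitable under every consistent lottery is dominated by a gamble.
We begin with the multiples of one gamble.

\begin{lemma}
  \label{lem:one-gamble}
  Let $f,g:\Omega\to\reals$, let $\Lc$ be the ray $\reals_+ g$ or the line $\reals g$, and suppose $\Lc$ is strictly arbitrage-free.
  If $\E_p f\leq 0$ for all $p\in\Lot(\Lc)$, then $f\leq L$ for some $L\in\Lc$.
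\end{lemma}
\begin{proof}
  Point masses at zeros of $g$ are consistent, so $f\leq 0$ wherever $g=0$.
  This settles the case $g\equiv 0$.
  Otherwise $g$ takes a negative value, and we set
  \[
    \lambda := \inf\{ f(b)/g(b) \mid g(b)<0\} < \infty~.
  \]
  If $g(a)>0>g(b)$, the lottery on $a$ and $b$ with weights proportional to $1/g(a)$ and $-1/g(b)$ gives $g$ mean zero.
  It is therefore consistent, and so $f(a)/g(a)\leq f(b)/g(b)$.
  Hence $f(a)/g(a)\leq\lambda$ whenever $g(a)>0$.

  If $\Lc=\reals_+g$, the point mass at any $b$ with $g(b)<0$ is consistent, so $f(b)\leq 0$; thus $\lambda\geq 0$.
  If $\Lc=\reals g$, then $-g$ also takes a negative value, so some $a$ has $g(a)>0$; thus $\lambda>-\infty$.
  In both cases $\lambda g\in\Lc$, and we have shown $f\leq\lambda g$ on each of the sets $\{g=0\}$, $\{g<0\}$, and $\{g>0\}$.
\end{proof}

To handle several generators, we remove one of them by treating the lotteries consistent with it as the outcomes of a new gamble space.

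\begin{proposition}
  \label{prop:one-round}
  Let $(\Omega,\Z)$ be finitely generated and strictly arbitrage-free, and let $f:\Omega\to\reals$ be any function.
  If $\E_p f\leq 0$ for all $p\in\Lot(\Z)$, then $f\leq Z$ for some $Z\in\Z$.
\end{proposition}
\begin{proof}
  We use induction on the number $k$ of generators, for all sets $\Omega$ at once.
  If $k=0$, every point mass is consistent, so $f\leq 0$.

  Let $\Z$ be generated by $g_1,\ldots,g_k$ with $k\geq 1$.
  The set $\Lc := \Z\cap\reals g_k$ is either $\reals_+g_k$ or $\reals g_k$, and it is strictly arbitrage-free.
  Put $\Omega' := \Lot(\Lc)$, and for $h:\Omega\to\reals$ define $h':\Omega'\to\reals$ by $h'(p):=\E_p h$.
  The map $h\mapsto h'$ is linear, and Lemma~\ref{lem:one-gamble} says that
  \begin{equation}
    \label{eq:lift}
    h'\leq 0 \quad\implies\quad h\leq L \text{ for some } L\in\Lc~.
  \end{equation}
  Let $\Z'$ be generated by $g_1',\ldots,g_{k-1}'$, so that each of its elements is $Z'$ for some $Z\in\Z$.
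  We check the two hypotheses for $(\Omega',\Z')$ and $f'$.

  First, suppose $Z\in\Z$ and $Z'\geq 0$.
  Applying~\eqref{eq:lift} to $-Z$ gives $L\in\Lc$ with $Z+L\geq 0$.
  As $Z+L\in\Z$, it must be zero.
  Then $Z=-L$ lies in $\Z\cap\reals g_k=\Lc$, so $Z'\leq 0$ by the definition of $\Omega'$.
  Thus $\Z'$ is strictly arbitrage-free.

  Second, let $q\in\Lot(\Z')$.
  The compound lottery $\bar q := \sum_p q(p)\,p$ on $\Omega$ satisfies $\E_{\bar q}h=\E_q h'$ for every $h$.
  We have $\E_{\bar q}\,g_i\leq 0$ for $i<k$ because $q$ is consistent, and for $i=k$ because $g_k'\leq 0$.
  Thus $\bar q\in\Lot(\Z)$, and $\E_q f'=\E_{\bar q}f\leq 0$.

  By induction, $f'\leq Z'$ for some $Z\in\Z$.
  Applying~\eqref{eq:lift} to $f-Z$ gives $L\in\Lc$ with $f\leq Z+L$, and $Z+L\in\Z$.
\end{proof}

\begin{remark}
  It matters that we eliminate the whole line when $-g_k\in\Z$.
  Take $\Omega=[-1,1]$, $g_1(y)=-y$, and $g_2(y)=y$.
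  Had we used the ray $\reals_+g_2$, the new outcomes would be the lotteries with nonpositive mean, and $g_1'$ would be nonnegative without being zero.
\end{remark}

\subsection{Extending minimax duality to finite time via finite trees}
\label{sec:finite-time}

\begin{condition}
  \label{cond:main}
  The sequential gamble space $(\Y,\hat\Z,T)$ has $T\in\N$ and satisfies the following.
  \begin{enumerate}
  \item Singletons in $\Y$ are measurable.
  \item Each $\Zs$ is generated by finitely many measurable functions and has full support.
  \end{enumerate}
\end{condition}

Condition 4.13 of \cite{frongillo} is the special case where $\Y$ is Polish with its Borel $\sigma$-algebra, and the generators are fixed in number, bounded below, and jointly Borel in the situation and the outcome.
The next result therefore contains \cite[Theorem 4.15]{frongillo}.

\begin{theorem}
  \label{thm:main}
  Under Condition~\ref{cond:main}, every bounded measurable $X:\Y^T\to\reals$ satisfies $\Egu X=\Epuseq X$.
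  Moreover, the infimum defining $\Egu X$ is attained, and the supremum defining $\Epuseq X$ may be restricted to finitely supported measures.
\end{theorem}
\begin{proof}
  Each $\Zs$ is strictly arbitrage-free: a gamble $Z\geq 0$ with $Z(y)>0$ would have positive mean under a consistent measure with an atom at $y$.
  Each $\Lot(\Zs)$ is then nonempty, since otherwise Proposition~\ref{prop:one-round} would give a gamble $Z\geq 1$.

  Call a kernel $\kappa$ a \emph{plan} if $\kappa(s)\in\Lot(\Zs)$ in every situation; plans need not be measurable.
  When $\kappa$ is a plan or a measurable kernel, define $X^\kappa$ by backward recursion:
  \[
    X^\kappa := X \text{ on } \Y^T~,
    \qquad
    X^\kappa(s) := \E_{\kappa(s)}\, X^\kappa(s\oplus\,\cdot\,)~.
  \]
  Note that $X^\kappa(s)$ depends on $\kappa$ only through the situations beginning with $s$.
  Let $V(s)$ be the supremum of $X^\kappa(s)$ over all plans.
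  Then $V$ is bounded and equals $X$ on $\Y^T$.
  We prove
  \[
    \Egu X \;\leq\; V(\es) \;\leq\; \Epuseq X \;\leq\; \Egu X~.
  \]

  \emph{Step 1: $\Egu X\leq V(\es)$.}
  Fix a situation $s$, a lottery $p\in\Lot(\Zs)$, and $\eta>0$.
  For each $y$ in the support of $p$, choose a plan $\kappa_y$ with $X^{\kappa_y}(s\oplus y)\geq V(s\oplus y)-\eta$.
  Let $\kappa$ be a plan that plays $p$ at $s$ and agrees with $\kappa_y$ in the situations beginning with $s\oplus y$.
  Then $V(s)\geq X^\kappa(s)\geq \E_p V(s\oplus\,\cdot\,)-\eta$.
  As $\eta$ and $p$ were arbitrary, Proposition~\ref{prop:one-round} applies to $f=V(s\oplus\,\cdot\,)-V(s)$, and gives $\psi(s)\in\Zs$ with
  \[
    V(s\oplus y)-V(s)\leq\psi(s)(y) \qquad\text{for all } y\in\Y~.
  \]
  Summing along any path yields $X\leq V(\es)+Z^\psi_T$.

  \smallskip
  \emph{Step 2: $V(\es)\leq\Epuseq X$.}
  A plan $\kappa$ defines the finitely supported probability measure $P(\{y_{1..T}\})=\prod_{t=1}^T\kappa(y_{1..t-1})(y_t)$, and $\E_P X=X^\kappa(\es)$.
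  Only finitely many situations have positive probability under $P$.
  Replace $\kappa$ by one fixed point mass in all the others, which together form a null set.
  The resulting kernel is constant off a finite set, hence measurable, and it generates $P$.
  Thus $P\in\Delta_0^T(\hat\Z)$ and $X^\kappa(\es)\leq\Epuseq X$.

  \smallskip
  \emph{Step 3: $\Epuseq X\leq\Egu X$.}
  Suppose $X\leq c+Z^\psi_T$ for some $c\in\reals$ and some strategy $\psi$.
  Let $P\in\Delta_0^T(\hat\Z)$, with a measurable kernel $\kappa$ witnessing its sequential consistency.
  By~\eqref{eq:fubini}, $X^\kappa$ is measurable and $\E_P X=X^\kappa(\es)$.
  We show by backward induction on $t$ that
  \begin{equation}
    \label{eq:dominate}
    X^\kappa(s)\leq c+Z^\psi_t(s) \qquad\text{for almost every } s\in\Y^t~.
  \end{equation}
  For $t=T$ this is our assumption.
  Suppose it holds at time $t+1$ outside a measurable null set $N$.
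  Applying~\eqref{eq:fubini} to $\ones_N$ shows that, for almost every $s\in\Y^t$,
  \[
    X^\kappa(s\oplus y)\leq c+Z^\psi_t(s)+\psi(s)(y) \qquad\text{for $\kappa(s)$-almost every } y~.
  \]
  Fix such an $s$ for which $\kappa(s)$ is also consistent.
  The right side is then a constant plus a single gamble, so it is measurable in $y$, however $\psi$ depends on $s$.
  Integrating against $\kappa(s)$ and using $\E_{\kappa(s)}\psi(s)\leq 0$ gives~\eqref{eq:dominate} at time $t$.
  At $t=0$ we obtain $\E_P X\leq c$, as required.

  \smallskip
  The three quantities are therefore equal.
  The strategy of Step 1 attains $\Egu X$, and the finitely supported measures of Step 2 approach $\Epuseq X$.
\end{proof}

\subsection{More general variables}
\label{sec:general}

The induction in \cite{frongillo} also covers bounded upper semi-analytic variables, which are universally measurable.
Unbounded variables are left as a question there \cite[\S\,6.2]{frongillo}.
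Small changes to our proof cover the first class and part of the second.

\begin{corollary}
  Under Condition~\ref{cond:main}, $\Egu X=\Epuseq X$ also holds if $X:\Y^T\to\reals$ is
  \begin{enumerate}
  \item bounded and universally measurable, with $\E_P X$ taken under the completion of $P$; or
  \item measurable, and bounded either above or below.
  \end{enumerate}
\end{corollary}
\begin{proof}
  (1) Steps 1 and 2 do not use the measurability of $X$.
  In Step 3, once $P$ is given, replace $X$ by a bounded measurable function that is at most $X$ everywhere and equals $X$ almost surely.

  (2) Steps 2 and 3 are unchanged, since~\eqref{eq:fubini} needs only a one-sided bound.
  They finish the proof if $V(\es)=\infty$, so suppose $V(\es)<\infty$.
  Step 1 applies provided $V$ is real-valued, and $V>-\infty$ because plans exist.
  For any situation $s$ and outcome $y$, some $p\in\Lot(\Zs)$ has $p(y)>0$, since otherwise Proposition~\ref{prop:one-round} would give a gamble $Z\geq\ones_{\{y\}}$.
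  Fix a plan that plays $p$ at $s$, and vary it only in the situations beginning with $s\oplus y$.
  This shows that $V(s\oplus y)=\infty$ implies $V(s)=\infty$.
  Hence $V$ is finite everywhere, by induction from $\es$.
\end{proof}

\section{Discussion and future work}
\label{sec:discussion}

Full support entered the proof only to exclude nonzero nonnegative gambles, and the measure theory was confined to Steps 2 and 3.
We close with three limits of the method, all of which lie outside the scope of~\eqref{eq:duality}.

\begin{enumerate}
\item Measurable strategies.
  Step 1 picks a gamble separately in each situation, using the axiom of choice.
  This is all that the definition of $\Egu$ asks for.
  When a measurable capital process is wanted, as in sequential testing, selection theorems like those used in \cite{bouchardnutz,clerico-seq} remain relevant.

\item Infinitely many generators.
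  Finite generation was used only through Proposition~\ref{prop:one-round}.
  Theorem~\ref{thm:main} therefore extends to any measurable per-round gambles with full support for which the conclusion of that proposition holds.
  It would be useful to know which natural classes of gambles qualify.

\item Infinite time.
  When $T=\infty$, a plan need not have finite support, and the sum in Step 1 has no last term at which $V$ meets $X$.
  Our argument does not settle the infinite-horizon conjecture of \cite[\S\,6.2]{frongillo}.
\end{enumerate}

\end{document}
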